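\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\pf}{\noindent{\bf Proof :} }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\title{Trilinear forms and local epsilon factors via integration along lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Prasad's theorem that the triple product epsilon
factor detects invariant trilinear forms for $GL_2$ over a $p$-adic field,
for every $p$. Three supercuspidal Whittaker functions define a half-density
on the Lagrangian Grassmannian of $Sp_6$, and its integrals along lines are
invariant trilinear forms. By the local functional equation and Fourier
inversion, these integrals all vanish exactly when the epsilon factor is $-1$.
The argument needs no global periods, theta correspondence, Jacquet-Langlands
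correspondence or dichotomy principle.
\end{abstract}

\section{Triple products}

Let $F$ be a non-Archimedean local field and $H=GL_2(F)$. As in [P2], where $F$
is a completion of a number field, the characteristic is zero and the residue
characteristic is arbitrary. Consider infinite dimensional irreducible
admissible representations $\pi_1,\pi_2,\pi_3$ of $H$ whose central characters
satisfy $\omega_1\omega_2\omega_3=1$. Write $\sigma_i$ for their Langlands
parameters, $\sigma=\sigma_1\otimes\sigma_2\otimes\sigma_3$, and
$$\epsilon=\epsilon(\tfrac12,\pi_1\otimes\pi_2\otimes\pi_3)=\pm1$$
for the Langlands-Shahidi epsilon factor. By [Ra, Theorem 4.4.1] it equals
$\epsilon(\frac12,\sigma,\psi)$. It does not depend on the additive character
$\psi$, which we take unramified.

Prasad's theorem says that $\pi_1\otimes\pi_2\otimes\pi_3$ carries a nonzero
$H$-invariant linear form precisely when $\epsilon=1$. It has been approached in
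the following ways.

\begin{enumerate}
\item {\bf By computation.} Prasad [P1] proved it for odd residue
characteristic, and whenever some $\pi_i$ is not supercuspidal.

\item {\bf By global periods.} Prasad [P2, Theorem 2] proved it in general. He
globalises the $\pi_i$ with a nonzero period, applies the theorem of Harris and
Kudla [H-K], and computes signs at infinity. The converse direction goes through
the quaternion division algebra, by the dichotomy principle of [P1].

\item {\bf By theta correspondence.} Gan [G] gave a local proof, the simplest
earlier one known to us. It combines the functional equation of Garrett's zeta
integral with a see-saw identity. For this one must know the theta lifts from
$GL_2$ to the orthogonal groups of both quaternion algebras, and identify the
summands of a degenerate principal series of $GSp_6$ as theta lifts. See [H-Y]
for related work.
\end{enumerate}

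The theorem also belongs to the local Gross-Prasad conjecture, whose general
proof [W] is much longer.

Our proof shares its starting point with Gan's: $\epsilon$ is an eigenvalue of an
intertwining operator, an idea already present in [HKS]. We replace the whole
theta correspondence by one observation: {\it the $(-1)$-eigenspace of this
operator is the kernel of integration along lines}.

We use the standard theory of Whittaker and Kirillov models [J-L], [B-H]. Let
$Z$ be the centre of $H$, let $K=GL_2({\cal O}_F)$, and put
$$a(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\qquad
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad N=\{n(x):x\in F\}.$$
Each $\pi_i$ is realised in its $\psi$-Whittaker model. The map
$W_i\mapsto W_i(a(\cdot))$ is injective, and its image contains
${\cal S}=C_c^\infty(F^*)$, with quotient the Jacquet module $(\pi_i)_N$. For
supercuspidal $\pi_i$ this quotient is zero, and each $W_i$ has compact support
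modulo $ZN$.

Next we recall the functional equation. Give $V=F^2\oplus F^2\oplus F^2$ (row
vectors) the symplectic form $\sum_i\det(v_i,v_i')$, and let $\nu$ be the
similitude character of $GSp(V)$. Let $P$ be the stabiliser of the Lagrangian
$$X=\{((x,y_1),(x,y_2),(x,y_3)):\ y_1+y_2+y_3=0\},$$
and $U$ its unipotent radical. The modulus character is
$\delta_P(p)=|\nu(p)|^6|\det(p|_X)|^{-4}$. Let $I(s)$ be the space of locally
constant functions on $GSp(V)$ with $f(pg)=\delta_P(p)^{(2s+1)/4}f(g)$.

The group $G=\{(g_1,g_2,g_3)\in H^3:\det g_1=\det g_2=\det g_3\}$ lies in
$GSp(V)$ and contains $H$ diagonally. The $G$-orbit of $X$ is open in
$P\backslash GSp(V)$, with stabiliser
$$S=Z\,a(F^*)\,N_0,\qquad
N_0=\{(n(x_1),n(x_2),n(x_3)):\ x_1+x_2+x_3=0\}.$$
Both $\delta_P$ and $\delta_S$ take the value $|t|^2$ on $Za(t)N_0$. For
$W=W_1\otimes W_2\otimes W_3$ and a holomorphic section $f_s\in I(s)$, Garrett's
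integral and the normalised intertwining operator $M(s):I(s)\to I(1-s)$ are
\begin{align*}
{\cal Z}(f_s,W)&=\int_{ZN_0\backslash G}f_s(g)W(g)\,dg,\\
M(s)f_s(g)&=\gamma(2s-2,1,\psi)\,\gamma(4s-3,1,\psi)\int_Uf_s(wug)\,du .
\end{align*}
Here $w$ represents the open Bruhat cell. Both integrals converge for
${\rm Re}\,s$ large and continue meromorphically.

\begin{theorem}{\rm (Piatetski-Shapiro and Rallis, Ikeda, Ramakrishnan)}
For a suitable choice of $w$ and of the Haar measure $du$, the operator $M(s)$
is holomorphic at $s=\frac12$, satisfies $M(1-s)M(s)=1$, and
$${\cal Z}(M(s)f_s,W)=\gamma(s,\sigma,\psi)\,{\cal Z}(f_s,W).$$
\end{theorem}

The sources are [PS-R], [I1], [I2, Lemma 1.3] and [Ra]. The normalisation is
that of [C, Theorem 1.1 and \S4.2], for the algebra $F^3$ with its standard
basis. Theorem 1 says that the zeta integral defines the usual gamma factor, and
it involves no trilinear forms. From it we deduce Prasad's theorem.

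\begin{theorem}
For infinite dimensional irreducible admissible representations
$\pi_1,\pi_2,\pi_3$ of $H$ with $\omega_1\omega_2\omega_3=1$,
$$\Hom_H(\pi_1\otimes\pi_2\otimes\pi_3,{\mathbb C})\ne0
\iff \epsilon(\tfrac12,\pi_1\otimes\pi_2\otimes\pi_3)=1 .$$
\end{theorem}

\pf The easier case, in which some $\pi_i$ is not supercuspidal, is Lemma 2 in
the next section. So let all three be supercuspidal. After twisting by
characters with trivial product, they are unitary. For $c\in(F^*)^3$ with
$c_1+c_2+c_3=0$, put
$$\Lambda_c(W_1,W_2,W_3)=\int_{ZN\backslash H}
W_1(a(c_1)h)\,W_2(a(c_2)h)\,W_3(a(c_3)h)\,dh .$$
The integrand is left $ZN$-invariant and has compact support modulo $ZN$, so
$\Lambda_c$ is an invariant trilinear form. We show that each side of the
theorem is equivalent to the nonvanishing of some $\Lambda_c$.

\medskip
\noindent{\it Step 1. If a nonzero invariant form exists, then some
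$\Lambda_c\ne0$.}
Such a form gives a surjection $\pi_1\otimes\pi_2\to\pi_3^\vee$. It splits,
since supercuspidal representations are projective among smooth representations
with a given central character. Thus
$\pi_3^\vee\subset\pi_1\otimes\pi_2=C_c^\infty(F^*\times F^*)$. A nonzero
function in this subspace is locally constant, so it is nonzero at some
$(c_1,c_2)$ with $c_3=-c_1-c_2\neq0$. The equivariant map
$$W_1\otimes W_2\longmapsto\big(h\mapsto W_1(a(c_1)h)W_2(a(c_2)h)\big)$$
therefore sends $\pi_3^\vee$ onto its Whittaker model for the character
$\psi(-c_3x)$. By uniqueness, that model consists of the functions
$\overline{W_3(a(c_3)h)}$. Hence $\Lambda_c$ takes a value
$\int|W_3(a(c_3)h)|^2dh>0$.

\medskip
\noindent{\it Step 2. Integration along lines.}
Let $I=I(\frac12)$, a unitary representation for the inner product
$\int_{P\backslash GSp(V)}f\overline{f'}$. Let $I^{\pm}$ be the
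$(\pm1)$-eigenspaces of the involution $A=M(\frac12)$. Fix a generator $\xi_0$
of $\wedge^3X$, and for $f\in I$ put
$$f[\xi_0g]=|\nu(g)|^{-3}f(g).$$
This identifies $I$ with the locally constant functions of
$\xi=v_1\wedge v_2\wedge v_3$, where the $v_i$ span a Lagrangian, that satisfy
$f[t\xi]=|t|^{-2}f[\xi]$.

The Lagrangians containing an isotropic plane $Y\subset V$ form the projective
line ${\mathbb P}(Y^\perp/Y)$. Choose a generator $y$ of $\wedge^2Y$ and an
isomorphism $\iota:F^2\to Y^\perp/Y$. The function $v\mapsto f[y\wedge\iota(v)]$
is homogeneous of degree $-2$, so it is a density on this line. Its integral is
$$R_Yf=\int_Kf[y\wedge\iota((0,1)k)]\,dk\ \doteq\
\int_Ff[y\wedge\iota(1,t)]\,dt ,$$
where $\doteq$ means equality up to a nonzero constant independent of the
functions involved. Other choices of $y$ and $\iota$ multiply $R_Y$ by a
positive constant. We have $R_{Yg}f\doteq R_Y(gf)$ for $g\in GSp(V)$. Since $f$
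is fixed by an open subgroup, $R_Yf$ vanishes for all $Y$ as soon as it vanishes
for a dense set of $Y$.

Lemma 1 below, which does not involve the $\pi_i$, shows that
\begin{equation}\label{ker}
I^+\perp I^-,\qquad I^-=\{f\in I:\ R_Yf=0\ \mbox{for all } Y\}.
\end{equation}

\medskip
\noindent{\it Step 3. Whittaker functions give eigenvectors of $A$.}
For $g\in G$ put
$$f_{W,s}(g)=\int_{F^*}W(a(t)g)\,|t|^{s-3/2}\,d^*t,\qquad f_W=f_{W,1/2}.$$
These functions have compact support modulo $S$, uniformly in $s$. Indeed, each
$W_i$ has compact support modulo $ZN$ and the three determinants agree on $G$,
so $W|_G$ is supported in $ZN^3C$ for a compact $C\subset G$. Thus $f_{W,s}$ is
supported on the cosets $S\,(n(x),1,1)\,g_0$ with $x\in F$, $g_0\in C$, and
$$f_{W,s}((n(x),1,1)g_0)=\int_{F^*}\psi(tx)\,W(a(t)g_0)\,|t|^{s-3/2}\,d^*t .$$
Only finitely many functions $W(a(\cdot)g_0)$ occur, and they lie in ${\cal S}$.
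So the integral is zero when $|x|$ exceeds a bound independent of $g_0$ and $s$.

As $f_W$ transforms under $S$ by $\delta_P^{1/2}$, it therefore extends to an
element of $I$ vanishing off the open orbit. It is nonzero if each
$W_i(a(\cdot))$ is the characteristic function of ${\cal O}_F^*$.

Integrating first over $a(F^*)$ gives
${\cal Z}(f_s,W)=\int_{S\backslash G}f_s\,f_{W,s}$ for ${\rm Re}\,s$ large. By
compactness of the support, this holds for all $s$. Moreover
$\gamma(\frac12,\sigma,\psi)=\epsilon$, because $\sigma$ is self-dual and
unitary. So Theorem 1 at $s=\frac12$ reads
$$\int_{P\backslash GSp(V)}(Af)\,f_W=\epsilon\int_{P\backslash GSp(V)}f\,f_W
\qquad(f\in I).$$
Hence $\overline{f_W}$ is orthogonal to $I^{-\epsilon}$, and so lies in
$I^\epsilon$. Since $R_Y$ commutes with complex conjugation, (\ref{ker}) gives
\begin{equation}\label{crit}
\epsilon=1\iff R_Yf_W\ne0\ \mbox{ for some $W$ and some $Y$.}
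\end{equation}

\medskip
\noindent{\it Step 4. The line integrals of $f_W$ are the forms $\Lambda_c$.}
In (\ref{crit}) we may restrict to the dense open set of isotropic planes that
project isomorphically onto each summand of $V$. These are the planes
$$Y=\{(vg_1,vg_2,vg_3):v\in F^2\},$$
where $g_i\in H$ and the numbers $c_i=\det g_i$ have sum zero. Put
$b=(c_2,-c_1,0)$. Since $\sum b_ic_i=0$ and the $b_i$ are not all equal,
$\iota(v)=(b_ivg_i)_i$ is an isomorphism $F^2\to Y^\perp/Y$.

Let $d_i=c_i^{-1}a(c_i)={\rm diag}(1,c_i^{-1})$. For $h\in H$, the triple
$\tilde h=(d_ihg_i)_i$ lies in $G$, with $\nu(\tilde h)=\det h$. The space
$$X\cdot(d_1,d_2,d_3)=\{((x,y_i))_i:\ \textstyle\sum c_iy_i=0\}$$
is spanned by the plane $\{(v,v,v)\}$ and the vector $((0,b_i))_i$. Applying
$(hg_i)_i$, we get
$$\xi_0\tilde h=\det h\cdot y\wedge\iota((0,1)h)$$
for a generator $y$ of $\wedge^2Y$ independent of $h$. By the Iwasawa
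decomposition,
\begin{align*}
R_Yf_W=\int_Kf_W(\tilde k)\,dk
&=\int_K\int_{F^*}\prod_{i=1}^3W_i(d_i\,a(t)k\,g_i)\,|t|^{-1}d^*t\,dk\\
&\doteq\Lambda_c(g_1W_1,\,g_2W_2,\,g_3W_3).
\end{align*}
Every $c$ occurs in this way, and $g_iW_i$ runs over all of $\pi_i$. Thus
(\ref{crit}) says that $\epsilon=1$ if and only if some $\Lambda_c$ is nonzero.
Together with Step 1, this proves the theorem. \done

We now prove (\ref{ker}). That $I$ has two summands, distinguished by ternary
quadratic forms, is known from the work of Kudla and Rallis [K-R]. Finding such
summands by Fourier analysis on the open cell is also an old method; see [K-V]
for real groups. We include the argument, since it leads directly to the
description of $I^-$ by lines.

\begin{lemma}
The spaces $I^+$ and $I^-$ are orthogonal, and $I^-$ consists of those $f\in I$
for which $R_Yf=0$ for every isotropic plane $Y$.
\end{lemma}

\pf First, both eigenspaces are nonzero. Let $f_s^0>0$ be the spherical section
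and $\zeta$ the zeta factor of $F$, so that
$\gamma(s,1,\psi)=\zeta(1-s)/\zeta(s)$. By the Gindikin-Karpelevich formula, the
integral over $U$ sends $f^0_s$ to a positive multiple of
$$\frac{\zeta(2s-2)\,\zeta(4s-3)}{\zeta(2s+1)\,\zeta(4s)}\,f^0_{1-s}.$$
So for $f^0=f^0_{1/2}$, the vector $Af^0$ is a positive multiple of $f^0$, and
$f^0\in I^+$. If $f\ge0$ is nonzero and supported in $PwU$, then $f(1)=0$, while
$Af(1)=\gamma(-1,1,\psi)^2\int_Uf(wu)\,du\ne0$. So $A\neq1$, and $I^-\ne0$.

Now write $V=F^3\oplus F^3$ using a symplectic basis. For $x$ in the space
$\Sym_3$ of symmetric matrices, put $\xi(x)=\bigwedge_{i=1}^3(e_i,e_ix)$. The map
$f\mapsto f[\xi(\cdot)]$ embeds $I$ isometrically in $L^2(\Sym_3)$, and its image
contains $C_c^\infty(\Sym_3)$. Up to constant factors, the stabiliser of
$0\oplus F^3$ acts by the translations and the substitutions
$x\mapsto\lambda\,mx\,{}^tm$, with $\lambda\in F^*$ and $m\in GL_3(F)$.

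The dual of $\Sym_3$ is the space of quadratic forms $Q$ on $F^3$, with
$\langle Q,{}^tvv\rangle=Q(v)$, and the substitutions act on it by similarity.
The degenerate forms have measure zero. The others make up two open similarity
classes, the isotropic and the anisotropic one, since scaling adjusts the
discriminant of a ternary form and only the Hasse invariant remains.

A closed translation invariant subspace of $L^2$ consists of all functions whose
Fourier transform vanishes off some measurable set. If the subspace is also
stable under the substitutions, this set is a union of similarity classes, up to
measure zero. By admissibility, a subrepresentation of $I$ is the intersection
of $I$ with its closure. So $I$ has at most two subrepresentations other than
$0$ and $I$, and they are orthogonal. They must be $I^+$ and $I^-$.

The common kernel $J$ of the $R_Y$ is a subrepresentation. It does not contain
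the positive function $f^0\in I^+$, so it is $0$ or $I^-$. To see that $J\ne0$,
take a nonzero locally constant function $\varphi$ with compact support in the
anisotropic forms, and define $f\in I$ by
$$f[\xi(x)]=\int\varphi(Q)\,\psi(\langle Q,x\rangle)\,dQ .$$
The isotropic planes meeting $0\oplus F^3$ trivially are dense. Each has the form
$Y=\{(u,ux):u\,{}^tv=0\}$ with $x\in\Sym_3$ and $0\neq v\in F^3$. Choose $u_0$
with $u_0\,{}^tv=1$, and use the basis $(u_0,u_0x)$, $(0,v)$ of $Y^\perp/Y$.
Fourier inversion in $t$ gives
$$R_Yf\doteq\int_Ff[\xi(x+t\,{}^tvv)]\,dt
\doteq\int_{\{Q:\,Q(v)=0\}}\varphi(Q)\,\psi(\langle Q,x\rangle)\,dQ .$$
This is zero, because no anisotropic form vanishes at $v$. Hence $0\neq f\in J$,
and $J=I^-$. \done

\noindent{\bf Remark :} Products of Whittaker functions with an additive
relation among their characters, as in Step 1, are familiar from the theory of
shifted convolution sums [Bl-H]. What appears to be new here is the description
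of $I^-$ by lines, and its use through Step 4.

\section{Principal series and Steinberg}

The remaining cases are due to Prasad [P1]. We prove them with the usual
Rankin-Selberg integral in the Kirillov model.

\begin{lemma}
Theorem 2 holds if some $\pi_i$ is not supercuspidal.
\end{lemma}

\pf For a character $\chi$ of $F^*$, let ${\cal I}_\chi$ be the representation
of $H$ induced, without normalisation, from
$za(t)n\mapsto\omega_1\omega_2(z)\chi(t)$. By Frobenius reciprocity,
${\cal B}_\chi=\Hom_H(\pi_1\otimes\pi_2,{\cal I}_\chi)$ is the space of
$N$-invariant forms on $\pi_1\otimes\pi_2$ that transform by $\chi$ under
$a(F^*)$. This space is never zero. Indeed,
$$\beta_s(W_1,W_2)=\int_{F^*}W_1(a(t))\,W_2(a(-t))\,\chi(t)^{-1}|t|^s\,d^*t$$
converges for ${\rm Re}\,s$ large and is not identically zero. It continues
meromorphically with poles of bounded order, because the Jacquet modules are
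finite dimensional. Its leading Laurent coefficient at $s=0$ is a nonzero
element of ${\cal B}_\chi$.

Suppose one of the representations, say $\pi_3$, is a principal series. Then
$\pi_3^\vee$ is some ${\cal I}_\chi$, so an invariant form exists. Also
$\sigma=\tau\oplus\tau^\vee$, where $\tau=\sigma_1\otimes\sigma_2\otimes\mu$ for
a character $\mu$. As $\det\tau=(\omega_1\omega_2\mu^2)^2$, we get
$\epsilon=\det\tau(-1)=1$.

Otherwise all three are discrete series. After permuting and twisting, $\pi_3$
is the Steinberg representation ${\rm St}$, and $\omega_1\omega_2=1$. We show
that each side of Theorem 2 is equivalent to $\pi_2\not\cong\pi_1^\vee$.

Take $\chi=|\cdot|$. Then ${\cal I}_\chi$ is the space of densities on
${\mathbb P}^1(F)$, and ${\rm St}\cong{\rm St}^\vee$ is the subspace of those
with integral zero. If $\pi_2\not\cong\pi_1^\vee$, then $\pi_1\otimes\pi_2$ has
no invariant linear form. So every element of ${\cal B}_\chi$ maps into
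${\rm St}$, and a trilinear form exists.

Let $\pi_2\cong\pi_1^\vee$; we may assume both unitary. As ${\cal S}_N=0$, a form
in ${\cal B}_\chi$ vanishing on ${\cal S}\otimes{\cal S}$ factors through
$(\pi_1)_N\otimes(\pi_2)_N$. That space is zero, or $a(t)$ acts on it by
$|t|^2$, so such a form is zero. On ${\cal S}\otimes{\cal S}$, an $N$-invariant
form is a distribution on $\{(t,-t):t\in F^*\}$, and its character under
$a(F^*)$ determines it up to a scalar. Thus ${\cal B}_\chi$ is spanned by
$\beta_0$, which converges since $W_i(a(t))=O(|t|)$. For $W_1\neq0$ and
$W_2(h)=\overline{W_1(a(-1)h)}$, it produces the density
$$h\longmapsto\int_{F^*}|W_1(a(t)h)|^2\,|t|^{-1}d^*t,$$
whose integral is positive. So no nonzero element of ${\cal B}_\chi$ maps into
${\rm St}$, and there is no trilinear form.

It remains to compute $\epsilon$. Let $[n]$ be the $n$-dimensional irreducible
representation of the $SL_2$ factor of the Weil-Deligne group. Let $\rho$ be a
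self-dual semisimple representation of the Weil group, containing the trivial
character $m(\rho)$ times. The determinant of $-{\rm Frob}$ on its inertia
invariants is $(-1)^{m(\rho)}$. The formulas of [T, \S\S3--4] therefore give, at
$s=\frac12$,
$$\epsilon(\rho\otimes[n])=\epsilon(\rho)^n(-1)^{(n-1)m(\rho)},\qquad
\epsilon(\rho)^2=\det\rho(-1).$$
Up to twisting and interchanging $\pi_1$ and $\pi_2$, there are three cases.
\begin{enumerate}
\item Both are supercuspidal. Then $\sigma=\sigma_1\otimes\sigma_2\otimes[2]$ and
$\epsilon=(-1)^{m(\sigma_1\otimes\sigma_2)}$.
\item $\pi_1$ is supercuspidal and $\pi_2={\rm St}$. Then
$\sigma=\sigma_1\otimes([3]\oplus[1])$ and $\epsilon=\epsilon(\sigma_1)^4=1$.
\item $\pi_1=\mu\otimes{\rm St}$ with $\mu^2=1$, and $\pi_2={\rm St}$. Then
$\sigma=\mu\otimes([4]\oplus[2]\oplus[2])$ and $\epsilon=(-1)^{m(\mu)}$.
\end{enumerate}
In each case $\epsilon=-1$ exactly when $\pi_2\cong\pi_1^\vee$. \done

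\section{Epilogue}

Beyond textbook material, we have used only Theorem 1 and the equality of the
Langlands-Shahidi and Galois epsilon factors. The published comparisons between
these definitions use global arguments, so the proof is local once the
definitions are identified. No earlier result on trilinear forms was assumed,
not even multiplicity one.

Nothing in the proof distinguishes the residue characteristic $2$. The division
algebra, whose representations account for the case $\epsilon=-1$ in [P2] and
[G], appears here only through the existence of one similarity class of
anisotropic ternary forms.

\end{document}
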